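# Necessity of Maxwell–Boltzmann Momenta in the Hybrid Monte Carlo Method

Claude

*Autonomous unpublished manuscript*

## I. Introduction

Hybrid Monte Carlo (HMC) [1,2] uses short molecular dynamics trajectories to sample the Boltzmann distribution $\pi_\beta\propto e^{-\beta U(x)}$, where $\beta=(k_BT)^{-1}$. In mass-weighted coordinates the Hamiltonian is $H(x,p)=U(x)+|p|^2/2$, and one move proceeds as follows.

**Step 1.** Generate a fresh random vector $P$ with law $\nu$, and set $p=\beta^{-1/2}P$.

**Step 2.** Take $n$ velocity Verlet steps of size $\delta$ from $(x,p)$, arriving at $(x',p')$.

**Step 3.** Replace $x$ by $x'$ with probability
$$\alpha(x,p)=\min\left(1,e^{-\beta\Delta H}\right),\qquad \Delta H=H(x',p')-H(x,p).\tag{1}$$

The Maxwell–Boltzmann (MB) choice is $\nu=\gamma$, the standard normal law. It gives detailed balance, and therefore *balance*, meaning that $\pi_\beta$ is stationary [1–3]. For other laws, the theory of Metropolis–Hastings kernels shows how Eq. (1) can be changed to recover detailed balance [4,5].

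We ask the converse question: if Eq. (1) is kept, which laws $\nu$ sample correctly? Reversibility in phase space does not decide this. The momenta are discarded after each move, so errors from different trajectories might cancel. Such correctness questions have practical weight, since conflicting results for supercooled water were traced to a flawed HMC code [6].

The closest earlier work is that of Palmer *et al.* [7]. They showed that MB momenta are necessary for detailed balance for a one-dimensional harmonic oscillator with $n=1$. Their argument applies to positive momentum densities that are continuous at the origin. For Lennard-Jones argon they gave numerical evidence of sampling errors. We know of no later extension of their proof. A violation of detailed balance also does not by itself imply a sampling error, because correct sampling requires only balance.

Below we prove necessity for anharmonic many-body potentials and any number of steps. For detailed balance, $\nu$ is arbitrary. When the particles receive independent momenta, we show that **balance alone forces the MB law**. For a general potential, a non-Maxwellian law is shown to fail at all sufficiently low temperatures. For Gaussian and many other laws, it fails at all but isolated temperatures. For harmonic potentials there are no exceptional temperatures. We verify the hypotheses analytically for the argon model and integration parameters of Ref. [7].

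## II. Balance and Detailed Balance

We work under the following conditions.

**(i)** The configuration space is $\mathbb R^d$ or a $d$-dimensional periodic box. The potential is Borel measurable and bounded below, and may equal $+\infty$. The integral $Z(\beta)=\int e^{-\beta U}dx$ is finite for all $\beta>0$. The force is $-\nabla U$ where this exists, and zero elsewhere.

**(ii)** $V$ is a subspace of $\mathbb R^d$ such that $U$ is invariant under translations in $V^\perp$. For a periodic fluid, $V$ is the subspace of zero total momentum. In the absence of such a symmetry, $V=\mathbb R^d$.

**(iii)** $U$ has a local minimum $x_*$ near which it is finite and $C^2$. We write $A=\nabla^2U(x_*)$, $W=\operatorname{range}A\subseteq V$ and $r=\dim W$. The minimum is *nondegenerate* if $W=V$.

**(iv)** The time step is nonresonant, meaning that every eigenvalue $\lambda$ of $A$ satisfies
$$\lambda\delta^2\ne4\sin^2\frac{j\pi}{2n},\qquad j=1,\dots,n.$$
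This excludes at most $nd$ values of $\delta$.

**(v)** $\nu$ is any Borel probability measure on $\mathbb R^d$. It need not be even or have a density. The law $\nu$ and the parameters $n,\delta$ stay fixed as the temperature varies.

We write $\nu_W$ and $\gamma_W$ for the images of $\nu$ and $\gamma$ under orthogonal projection onto $W$, and similarly for $V$. When $0\le\lambda\delta^2\le4$, we define the angle $\theta\in[0,\pi]$ of a mode by $\lambda\delta^2=4\sin^2(\theta/2)$.

**Theorem 1 (balance).** *Assume $r\ge1$ and $\lambda\delta^2<4$ for all eigenvalues of $A$. If balance holds at a sequence of temperatures tending to zero, then*
$$R(z):=e^{-|z|^2/2}\,\mathbb E\,e^{z\cdot P}\longrightarrow1\qquad(z\in W,\ |z|\to\infty).\tag{2}$$
*Furthermore, $\nu_W=\gamma_W$ in each of the following cases:*

*(a) $P$ is a finite sum of independent random vectors, each taking values in a subspace of dimension less than $r$.*

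*(b) $r$ is odd, $\nu_W$ has a $C^\infty$ density near the origin, and $\cos n\theta\neq0$ for every mode.*

*Conversely, if $\nu_V=\gamma_V$, then balance holds at every temperature.*

For a nondegenerate minimum, the necessary and sufficient conditions coincide. When $r>3$, case (a) covers particles in three dimensions whose momenta are drawn independently from arbitrary laws. It remains applicable after any linear operation, such as removal of the total momentum. When $r\ge2$, it covers all Gaussian laws.

**Theorem 2 (detailed balance).** *Assume that $x_*$ is a strict local minimum of $U$ on $x_*+V$, possibly degenerate. Then detailed balance holds at a sequence of temperatures tending to zero if and only if $\nu=\gamma_V\otimes\nu_\perp$ with $\nu_\perp$ an even law on $V^\perp$. In that case it holds at every temperature.*

For a harmonic potential, the substitution $u=\sqrt\beta\,x$ removes $\beta$ from the algorithm. One temperature then suffices in both theorems.

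The rest of this section proves the sufficiency statements and reduces necessity to a harmonic problem. Define the flux of accepted moves by
$$J_\beta(\phi)=\int dx\;e^{-\beta U(x)}\,\mathbb E\left[\alpha(x,p)\,\phi(x,x')\right].\tag{3}$$
Detailed balance says that the measure $J_\beta$ is symmetric in $x$ and $x'$. Balance says that its two marginals agree.

Let $\nu_\beta$ be the law of $p$, and put $\eta_\beta(dp)=e^{\beta|p|^2/2}\nu_\beta(dp)$. The map $\Psi(x,p)=(x',-p')$ is an involution, and
$$J_\beta(\phi)=\iint e^{-\beta\max(H,\,H\circ\Psi)}\,\phi(x,x')\,dx\,\eta_\beta(dp).$$
The exponential weight is $\Psi$-invariant, and $\Psi$ exchanges $x$ and $x'$. Detailed balance therefore follows from the condition
$$dx\,\eta_\beta(dp)\ \text{ is invariant under }\Psi.\tag{4}$$
If $U$ is finite and $(x,p)\mapsto(x,x')$ is a homeomorphism, detailed balance is equivalent to Eq. (4).

Suppose $\nu=\gamma_V\otimes\nu_\perp$ with $\nu_\perp$ even. Then $\eta_\beta$ is even and invariant under translations in $V$. Each Verlet kick translates $p$ within $V$, and each drift translates $x$. Hence Eq. (4) holds.

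Now suppose only that $\nu_V=\gamma_V$, and write $p=p_V+p_\perp$. By (ii),
$$\alpha(x,p)=\alpha(x,p_V),\qquad x'(x,p)=x'(x+n\delta p_\perp,\,p_V).$$
Both $U$ and $\alpha$ are invariant under shifts of $x$ in $V^\perp$. Shifting the integration variable in Eq. (3) shows that both marginals of $J_\beta$ depend on $\nu$ only through $\nu_V$. They agree for $\nu=\gamma$, so balance holds.

**Lemma 1 (reduction to a harmonic system).** *Let $\beta_k\to\infty$.*

*(1) Suppose detailed balance holds at each $\beta_k$. If $x_k\to x_*$ and $\sqrt{\beta_k}\,\nabla U(x_k)\to g$, then the flux $J^g$ of the potential $U^g(u)=g\cdot u+\frac12u\cdot Au$ on $\mathbb R^d$, at $\beta=1$ and with law $\nu$, is symmetric.*

*(2) Suppose balance holds at each $\beta_k$. Then it holds for the potential $\frac12u\cdot Au$ on $W$, at $\beta=1$ and with law $\nu_W$.*

*Proof.* Put $x=x_k+u/\sqrt{\beta_k}$. In the variables $(u,P)$, the algorithm is HMC at $\beta=1$, with the same $n$ and $\delta$, for the potential
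$$U_k(u)=\beta_k\left[U\big(x_k+u/\sqrt{\beta_k}\big)-U(x_k)\right].$$
Its flux $J_k$ is the rescaled $J_{\beta_k}$ multiplied by $\beta_k^{d/2}e^{\beta_kU(x_k)}$. In a periodic box we use local coordinates near $x_*$ and extend compactly supported test functions by zero.

By (iii), $U_k\to U^g$ and $\nabla U_k\to\nabla U^g$ uniformly on bounded sets. For fixed $(u,P)$, the $n$-step trajectory and its acceptance probability therefore converge. Since $\alpha\le1$, dominated convergence gives $J_k(\phi)\to J^g(\phi)$ for $\phi\in C_c(\mathbb R^{2d})$. The same holds for $\phi=f(u)$ with $f\in C_c(\mathbb R^d)$. This proves (1).

For (2), take $x_k=x_*$ and $g=0$. For $f,\chi\in C_c(\mathbb R^d)$ with $f\ge0$ and $0\le\chi\le1$, balance gives
$$J_k\big(\chi(u)f(u')\big)\le J_k\big(f(u')\big)=J_k\big(f(u)\big).\tag{5}$$
The inequality discards all moves arriving from far away, which is why no global information about $U$ is needed. Let $k\to\infty$ and then $\chi\uparrow1$. We find that the second marginal of $J^0$ is at most the first.

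For $U^0$, motion along $\ker A$ is free flight and does not affect $\alpha$. The two marginals are thus $\mathrm{Leb}_{\ker A}\otimes\mu_1$ and $\mathrm{Leb}_{\ker A}\otimes\mu_2$, where $\mu_1,\mu_2$ are the flux marginals of the oscillator on $W$. These have the same finite mass, and $\mu_2\le\mu_1$. Hence $\mu_1=\mu_2$. ∎

## III. Detailed Balance for an Arbitrary Momentum Distribution

We first prove necessity in Theorem 2. For a mode of $U^g$ with eigenvalue $\lambda$, the linear part of one Verlet step is
$$\begin{pmatrix}1-\lambda\delta^2/2&\delta\\-\lambda\delta(1-\lambda\delta^2/4)&1-\lambda\delta^2/2\end{pmatrix}.$$
Taking its $n$th power (see, e.g., Ref. [3]) and applying it to $(u+g/\lambda,P)$ gives
$$u'=cu+bP-\frac{1-c}{\lambda}\,g,\qquad P'=cP-D\,(\lambda u+g),\tag{6}$$
where
$$c=\cos n\theta,\qquad b=\delta\,\frac{\sin n\theta}{\sin\theta},\qquad D=\Big(1-\frac{\lambda\delta^2}4\Big)b.$$
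All coefficients in Eq. (6) are polynomials in $\lambda$. With that interpretation the formula holds for every $\lambda$, and we may regard the coefficients as polynomials in the matrix $A$. Condition (iv) says exactly that $b$ and $D$ are invertible.

Fix $g\in V$. Choose a small closed ball in $x_*+V$ on which $x_*$ is the unique minimizer of $U$. Let $x_k$ minimize $U(x)-\beta_k^{-1/2}g\cdot(x-x_*)$ on this ball. Then $x_k\to x_*$, so for large $k$ the point $x_k$ is interior and $\sqrt{\beta_k}\,\nabla U(x_k)=g$. By Lemma 1, $J^g$ is symmetric.

Since $b$ is invertible, Eq. (4) applies. With $\eta=e^{|P|^2/2}\nu$, the measure $du\,\eta(dP)$ is invariant under the involution $\Psi_g$ belonging to $U^g$, for every $g\in V$.

By Eq. (6), $\Psi_g\circ\Psi_0$ is a translation of phase space whose momentum component is $Dg$. Because $DV=V$, the locally finite measure $\eta$ is invariant under all translations in $V$. It is therefore Lebesgue measure on $V$ times a measure on $V^\perp$, which means that $\nu=\gamma_V\otimes\nu_\perp$.

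The kicks and drifts now preserve $du\,\eta(dP)$, and so does $\Psi_0$. The momentum reversal must then preserve it too, so $\nu_\perp$ is even. This proves Theorem 2. ∎

Condition (iv) cannot be dropped. Consider the one-dimensional oscillator at a resonance with $j<n$. Then $x'=\pm x$ and every move is accepted; such periodicities have long been known in HMC [8]. At $j=n$ we have $\lambda\delta^2=4$ and $p'=\pm p$, so Eq. (4) holds for every even law. In both situations every even $\nu$ gives detailed balance. In particular, the value $\lambda\delta^2=4$ must also be excluded from the result of Ref. [7].

For convex potentials and short trajectories, a single temperature is enough.

**Theorem 3.** *Let $U\in C^2(\mathbb R^d)$ satisfy (i) and $0<\nabla^2U(x)\le\Lambda I$ for all $x$, with $\Lambda\delta^2<4\sin^2(\pi/2n)$. At any given temperature, detailed balance holds if and only if $\nu=\gamma$.*

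*Proof.* Only necessity remains. Consider the discrete action
$$\mathcal S=\sum_{j=0}^{n-1}\frac{|x_{j+1}-x_j|^2}{2\delta}-\delta\sum_{j=0}^nw_jU(x_j),$$
where $w_0=w_n=\frac12$ and the other weights equal 1. The Verlet equations read $\partial_j\mathcal S=0$ for $0<j<n$, with $p=-\partial_0\mathcal S$ and $p'=\partial_n\mathcal S$. Expansion in discrete sines or cosines gives
$$\sum_j|v_{j+1}-v_j|^2\ge4\sin^2\frac{\pi}{2n}\,\sum_jw_j|v_j|^2$$
whenever $v_0=v_n=0$ or $\sum_jw_jv_j=0$.

By the first case, $\mathcal S$ is strongly convex in the interior points. Each pair of endpoints is thus joined by exactly one trajectory, which depends continuously on them. (This invertibility is known; see Ref. [9].) Detailed balance therefore implies Eq. (4).

By the second case, the full Hessian of $\mathcal S$ is positive definite on a subspace of codimension $d$. It is negative definite on the $d$-dimensional space of constant sequences, so it is nonsingular. No nonzero variation of a trajectory can then fix both $p$ and $q:=-p'$. Hence $(p,q)$ are local $C^1$ coordinates everywhere in phase space.

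In these coordinates, $dx\,dp=m\,dp\,dq$ and $dx\,\eta_\beta(dp)=m\,\eta_\beta(dp)\,dq$, with the same continuous Jacobian $m>0$. The map $\Psi$ exchanges $p$ and $q$ and preserves both measures. Cancelling the Jacobian gives
$$\eta_\beta(dp)\,dq=dp\,\eta_\beta(dq)$$
on a product neighborhood. Thus $\eta_\beta$ is a multiple of Lebesgue measure near every $p$. By connectedness the multiple is the same everywhere, so $\nu=\gamma$. ∎

## IV. Balance for the Multidimensional Harmonic Oscillator

We now prove necessity in Theorem 1. By Lemma 1 it suffices to treat the oscillator on $W\cong\mathbb R^r$. In this section $P$, $\nu$ and $\gamma$ denote their projections onto $W$, and $\eta=e^{|p|^2/2}\nu$.

Rescale each mode by $y_i=u_i\sin\theta_i/\delta$, and put
$$C=\operatorname{diag}(\cos n\theta_i),\qquad S=\operatorname{diag}(\sin n\theta_i),\qquad Q(y)=\tfrac12\sum_i\kappa_iy_i^2,$$
where $\kappa_i=\tan^2(\theta_i/2)>0$. Equation (6) becomes a rotation of $(y,P)$, and
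$$y'=Cy+SP,\qquad \tfrac12u\cdot Au=\tfrac12|y|^2+Q(y),\qquad\Delta H=Q(y')-Q(y).$$
By (iv), $S$ is invertible and $\|C\|<1$. In particular,
$$Q(Cy)\le\|C\|^2Q(y).\tag{7}$$
Let $Y\sim\gamma$ be independent of $P$, and set $Y'=CY+SP$. Balance states that, for every Borel $f\ge0$,
$$\mathbb E\left[e^{-\max(Q(Y),Q(Y'))}f(Y')\right]=\mathbb E\left[e^{-\max(Q(Y),Q(Y'))}f(Y)\right].\tag{8}$$

**Proof of Eq. (2).** Take $f(y)=\exp\big(Q(y)+\zeta\cdot y-|\zeta|^2/2\big)$. After a shift of the Gaussian variable by $\zeta$, the right side of Eq. (8) becomes
$$\mathbb E\exp\Big(-\big[Q(C(\zeta+Y)+SP)-Q(\zeta+Y)\big]_+\Big).$$
This is at most 1. By Eq. (7) and dominated convergence, it tends to 1 as $|\zeta|\to\infty$.

On the left side, shift the Gaussian variable by $C\zeta$ and use $C^2+S^2=I$. The result is
$$\iint\gamma(dv)\,\eta(dp)\;e^{-|p-S\zeta|^2/2}\;e^{-\left[Q(C\zeta+v)-Q(\zeta+Cv+S(p-S\zeta))\right]_+}.\tag{9}$$
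Fix $M>0$. For all large $|\zeta|$, Eq. (7) shows that the last factor equals 1 on the region
$$|v|\le M,\qquad|p-S\zeta|\le M.\tag{10}$$

Take $M=1$. Since the integral (9) is at most 1, the $\eta$-mass of the unit ball centered at $S\zeta$ is bounded for large $|\zeta|$. As $S$ is invertible and $\eta$ is locally finite, all unit balls have uniformly bounded $\eta$-mass. It follows that
$$R(z)=\int e^{-|p-z|^2/2}\,\eta(dp)$$
is positive, bounded and continuous.

The same bound shows that the integral of $e^{-|p-S\zeta|^2/2}\gamma(dv)\eta(dp)$ outside the region (10) tends to zero as $M\to\infty$, uniformly in $\zeta$. Hence the difference between the integral (9) and $R(S\zeta)$ tends to zero as $|\zeta|\to\infty$. This proves Eq. (2). ∎

**Proof of case (a).** We use the finite-difference device familiar from the Darmois–Skitovich theorem [10]. Write $P=P_1+\dots+P_m$ with independent summands. Then
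$$\psi(z):=\log R(z)=\sum_{i=1}^m\log\mathbb E\,e^{z\cdot P_i}-\frac{|z|^2}2.$$
Each term is finite because $R$ is finite.

Each $P_i$ lies in a subspace of dimension less than $r$, so some nonzero $k_i\in W$ is orthogonal to it. The difference operator $\Delta_{k_i}$, defined by $\Delta_k\psi(z)=\psi(z+k)-\psi(z)$, annihilates the $i$th term. Any three further differences annihilate the quadratic term. Therefore
$$\Delta_{k_1}\cdots\Delta_{k_{m+3}}\psi=0$$
for some nonzero vectors $k_1,\dots,k_{m+3}$.

By Eq. (2), $\psi$ and all its iterated differences vanish at infinity. A function that vanishes at infinity and has a nonzero period is identically zero. Removing the differences one at a time gives $\psi=0$. Thus $\mathbb E\,e^{z\cdot P}=e^{|z|^2/2}$, and $\nu=\gamma$. ∎

**Proof of case (b).** Here $C$ is invertible. Let $\sigma$ be the law of $(Y,Y')$ minus the law of $(Y',Y)$. Equation (8) says that the first marginal of $e^{-\max(Q(y),Q(y'))}\sigma$ vanishes. Split the weight as
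$$e^{-\max(Q(y),Q(y'))}=e^{-Q(y')}-\big[e^{-Q(y')}-e^{-Q(y)}\big]_+.$$
Writing $\gamma(y)$ for the normal density, the first marginal of $e^{-Q(y')}\sigma$ has density
$$F(y)=\gamma(y)\,\mathbb E\,e^{-Q(Cy+SP)}-|\det C|^{-1}\,\mathbb E\left[(\gamma e^{-Q})\big(C^{-1}(y-SP)\big)\right].$$
Both expectations are Gaussian convolutions of finite measures, so $F$ is real analytic on $\mathbb R^r$.

By hypothesis, $\sigma$ has a smooth density $\sigma(y,y')$ near $(0,0)$. For small $y$, balance gives
$$F(y)=\int_{Q(y')<Q(y)}\big[e^{-Q(y')}-e^{-Q(y)}\big]\,\sigma(y,y')\,dy'.$$
Replace $y$ by $ty$ and substitute $y'=tv$. This gives $F(ty)=|t|^rG(t)$, with $G$ smooth near $t=0$.

Because $r$ is odd, the Taylor series of $F(ty)$ at $t=0$ equals that of both $t^rG(t)$ and $-t^rG(t)$. It must vanish, and analyticity gives $F\equiv0$. Consequently
$$\mathbb E\left[e^{-Q(Y)+\zeta\cdot Y'}\right]=\mathbb E\left[e^{-Q(Y')+\zeta\cdot Y}\right].\tag{11}$$

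Equation (11) also holds for MB momenta, since $(Y,Y')$ is then exchangeable. Divide both sides by their common MB value. The left side becomes $R(z)$ with $z=S\zeta$.

On the right side, $\eta(dp)\,dy$ is integrated against the Gaussian weight
$$\exp\big[-\tfrac12|y|^2-\tfrac12|p|^2-Q(Cy+Sp)+\zeta\cdot y\big].$$
Put $B=\operatorname{diag}\big(\kappa_i/(1+\kappa_i)\big)$. Under the normalized weight, the orthonormal coordinates $y'=Cy+Sp$ and $q=Sy-Cp$ are independent normal vectors. Their means are $(I-B)C\zeta$ and $S\zeta$, and their covariances are $I-B$ and $I$. Hence $p=Sy'-Cq$ has mean $-BCz$ and covariance $I-BS^2$.

Let $\gamma_\Sigma$ denote the centered normal density with covariance $\Sigma$, and set $\varphi=(2\pi)^{r/2}\,\eta*\gamma_{I-BS^2}$. Equation (11) and the definition of $R$ give, respectively,
$$R(z)=\varphi(-BCz),\qquad R=\varphi*\gamma_{BS^2}.$$
Since $BC$ is invertible, the first identity and Eq. (2) show that $\varphi-1$ vanishes at infinity and that $\sup|\varphi-1|=\sup|R-1|$. However, Gaussian convolution strictly lowers the supremum norm of any nonzero continuous function vanishing at infinity. The second identity therefore forces $R\equiv1$, so $\nu=\gamma$. This completes the proof of Theorem 1. ∎

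## V. Extension to Higher Temperatures

Theorems 1 and 2 show that a non-Maxwellian law fails below some temperature. For many laws, analytic continuation extends this conclusion to the rest of the temperature axis.

Call $\nu$ *scale-analytic* if $\beta\mapsto\nu_\beta$ is real analytic in total variation norm. For example, suppose $\nu$ has a density proportional to $e^{-\Phi}$ on an $m$-dimensional subspace, where $\Phi\ge0$ is positively homogeneous of degree $s>0$. The density of $\nu_\beta$ is then a constant times $\beta^{m/2}e^{-\beta^{s/2}\Phi}$, which is holomorphic as an $L^1$-valued function near the positive axis. Thus centered Gaussians with any covariance, products of Laplace laws, and finite mixtures of these are all scale-analytic.

**Corollary.** *Let $\nu$ be scale-analytic, and let $T_{\max}<\infty$.*

*(1) In case (a) or (b) of Theorem 1, if $\nu_W\ne\gamma_W$, then balance holds for at most finitely many $T\in(0,T_{\max}]$.*

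*(2) In the setting of Theorem 2, if $\nu$ is not of the stated form, then detailed balance holds for at most finitely many $T\in(0,T_{\max}]$.*

*Proof.* As functions of $(x,p)$, the endpoint $x'$ and the error $\Delta H$ do not depend on $\beta$. For bounded measurable $\phi$, write $J_\beta(\phi)=\int I_\beta\,d\nu_\beta$, where
$$I_\beta(p)=\int e^{-\beta[U(x)+(\Delta H)_+]}\,\phi(x,x')\,dx.$$
This function is holomorphic for $\operatorname{Re}\beta>0$, and $|I_\beta(p)|\le\|\phi\|_\infty Z(\operatorname{Re}\beta)$. By Cauchy's estimates, its local Taylor series converge uniformly in $p$. Hence $J_\beta(\phi)$ is real analytic in $\beta$.

Balance is the vanishing of $J_\beta(\phi)$ for all $\phi=f(x')-f(x)$. Detailed balance is its vanishing for all antisymmetric $\phi$.

An infinite subset of $(0,T_{\max}]$ accumulates either at zero or at a positive temperature. In the second case, analyticity extends the property to all temperatures. Either case contradicts the relevant theorem. ∎

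## VI. Non-Maxwellian Momenta Do Not Sample Lennard-Jones Argon

We now take the model of Ref. [7], with $N=500$ particles in a cubic periodic box at reduced density $0.82$. The pair potential is $4(s^{-12}-s^{-6})$ at separation $s<3$ and zero beyond. The tail correction is constant and plays no role. Each move has $n=10$ steps of 30 fs. The reduced time unit of argon is 2.156 ps, so $\delta<0.014$.

**Proposition.** *The face-centered cubic configuration with $5^3$ cubic cells is a nondegenerate local minimum, with $r=1497$. Every mode in $V$ satisfies $0<n\theta<\pi/2$.*

*Proof.* Every site is a center of inversion, so the forces vanish. The nearest-neighbor distance $a$ satisfies $a^{-6}=0.82^2/2=0.3362$, which gives $6a^2<9<7a^2$. Exactly six shells, at distances $a\sqrt j$, lie inside the cutoff, and none lies on it. The box side $5\sqrt2\,a$ exceeds twice the cutoff.

In units of $4a^{-8}$, the pair Hessian in shell $j$ has longitudinal and transverse eigenvalues
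$$l_j=\frac{156a^{-6}j^{-3}-42}{j^4},\qquad t_j=\frac{6-12a^{-6}j^{-3}}{j^4}.$$
In particular, $10.44<l_1<10.45$, $1.96<t_1<1.97$ and $0<t_j<6/j^4$.

Label the sites by integer vectors $\ell$ with even coordinate sum, and let $\hat\ell=\ell/|\ell|$. A Fourier transform reduces $A$ to real symmetric $3\times3$ blocks indexed by wave vectors $k$. In the same units, the quadratic form of a block at a unit vector $e$ is
$$\mathcal D=\sum_{j=1}^6(l_jL_j+t_jM_j),$$
where, with sums over shell $j$,
$$L_j=\sum_\ell(1-\cos k\cdot\ell)(\hat\ell\cdot e)^2,\qquad M_j=\sum_\ell(1-\cos k\cdot\ell)\big[1-(\hat\ell\cdot e)^2\big].$$
We claim that $L_j\le a_jL_1+b_jM_1$, with the constants of Table I.

**Table I.** Bounds for the outer shells.

| $j$ | Typical $\ell$ | Sites | Lower bound on $l_j$ | $a_j$ | $b_j$ |
|---|---|---|---|---|---|
| 2 | (2,0,0) | 6 | −2.22 | 5/3 | 1/3 |
| 3 | (2,1,1) | 24 | −0.495 | 6 | 4/3 |
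| 4 | (2,2,0) | 12 | −0.161 | 4 | 0 |
| 5 | (3,1,0) | 24 | −0.067 | 54/5 | 36/5 |
| 6 | (2,2,2) | 8 | −0.033 | 4 | 2 |

For $j=2$, put $s_i=\sin k_i$, $c_i=\cos k_i$ and $\mu=\sum_is_i^2e_i^2$, so that $L_2=4\mu$. The inequality $2(1-c_ic_{i'})\ge s_i^2+s_{i'}^2$ gives
$$L_1=\sum_{i<i'}\left[2(1-c_ic_{i'})(e_i^2+e_{i'}^2)+4s_is_{i'}e_ie_{i'}\right]\ge|s|^2+2(s\cdot e)^2-\mu,$$
$$L_1+M_1=4\sum_{i<i'}(1-c_ic_{i'})\ge4|s|^2.$$
Also,
$$|s|^2+(s\cdot e)^2-2\mu=\sum_{i<i'}(s_ie_{i'}+s_{i'}e_i)^2\ge0.$$
Together these give $L_1+\frac14(L_1+M_1)\ge3\mu$, which is the claim for $j=2$.

For $j\ge3$, decompose each lattice vector into nearest-neighbor steps, using the cubic images of
$$(2,1,1)=(1,1,0)+(1,0,1),\qquad(2,2,0)=2(1,1,0),$$
$$(3,1,0)=2(1,1,0)+(1,-1,0),\qquad(2,2,2)=(1,1,0)+(1,0,1)+(0,1,1).$$
For a decomposition into $m$ steps $\ell_i$, we have $1-\cos k\cdot\ell\le m\sum_i(1-\cos k\cdot\ell_i)$.

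Collect the terms containing the step $(1,1,0)$. Their coefficient is the quadratic form $m\sum(\hat\ell\cdot e)^2$, with each $\ell$ counted according to multiplicity. It is diagonal in the axes $(1,1,0)$, $(1,-1,0)$, $(0,0,1)$, with the following eigenvalues:

- For $j=3$, the vectors $(2,1,\pm1)$ and $(1,2,\pm1)$ give $(6,\frac23,\frac43)$.
- For $j=4$, the vector $(2,2,0)$, counted twice, gives $(4,0,0)$.
- For $j=5$, the vectors $(3,1,0)$ and $(1,3,0)$, each counted twice, together with $(3,-1,0)$ and $(-1,3,0)$, give $(\frac{54}5,\frac{36}5,0)$.
- For $j=6$, the vectors $(2,2,\pm2)$ give $(4,0,2)$.

The other nearest-neighbor steps are equivalent by symmetry, so the claim follows.

Dropping the nonnegative terms $t_jM_j$ for $j\ge2$ and inserting Table I, we obtain
$$\mathcal D\ge2.2\,L_1+0.01\,M_1.$$
The right side vanishes only if $\cos k\cdot\ell=1$ for all nearest neighbors, that is, for uniform translations. Thus $A$ is positive definite on $V$.

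For an upper bound, note that $(\hat\ell\cdot e)^2$ averages to $\frac13$ over each shell. Hence $L_1\le8$, and $M_j$ is at most $\frac43$ times the number of sites in shell $j$. Since $l_j<0$ for $j\ge2$,
$$\mathcal D\le8(10.45)+16(1.97)+6.2<122.$$
With $4a^{-8}<0.94$ this gives $\lambda<115$. Therefore $\lambda\delta^2<0.023<4\sin^2(\pi/40)$, and $10\,\theta<\pi/2$. ∎

Theorems 1 and 2 thus apply to this system, including case (b) of Theorem 1. They have the following consequences for four ways of generating momenta.

- **MB momenta at the wrong temperature.** This is Scheme III of Ref. [7]. For any fixed ratio $T_2/T_1\ne1$ of generation to target temperature, the Boltzmann distribution is not stationary, except possibly at finitely many $T_1$ in each bounded range.
- **Independent non-Gaussian components with the correct variance.** By Cramér's theorem, a sum of independent variables is normal only if each summand is normal [10]. Applying this to the difference of two particles' momenta shows that $\nu_V\ne\gamma_V$. Balance therefore fails at all sufficiently low temperatures. For Laplace components, it fails at all but finitely many temperatures in each bounded range.
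- **Momenta rescaled to a prescribed kinetic temperature.** Here $P$ is bounded, so $R(z)\to0$ and Eq. (2) is violated. Balance fails at all sufficiently low temperatures.
- **MB momenta with the total momentum removed.** Here $\nu=\gamma_V\otimes\nu_\perp$, with $\nu_\perp$ the point mass at zero. Detailed balance holds at every temperature.

## VII. Cases Not Covered

Two questions remain open. First, for a general anharmonic potential we have not shown that exceptional temperatures are absent. For laws that are not scale-analytic, we show only that such temperatures are bounded away from zero. Second, for laws outside cases (a) and (b), balance yields the tail condition (2), but we do not know whether it forces $\nu_W=\gamma_W$. The results on detailed balance, Theorems 2 and 3, place no restriction on the momentum law.
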